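\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conv}[thm]{Convention}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Linearization for shifted modules]{The linearization theorem for shifted modules in the optimal range of dimensions}
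\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun's linearization theorem describes the maps from $\Z_K^d$ to forms of degree $s$ which respect many additive quadruples modulo the modules attached to linear sections of a quadric over $\F_p$. He proved it for $d\geq(2s+16)(15s+453)$ and large $p$, and asked for the optimal lower bound on $d$.

We show that the answer is $6$ in every degree: the theorem holds exactly when $d\notin\{3,4,5\}$. In the three exceptional dimensions it holds once we exclude the quadruples whose section of the quadric has no nonzero point. We also remove the assumption that $p$ is large, and obtain nearly polynomial bounds. The main step is a lifting theorem, which reduces the problem to its analogue for abelian groups with only a polynomial loss.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Linearization for shifted modules}

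A map between abelian groups which respects a positive proportion of all additive quadruples has, on a large set, the structure of a linear combination of fractional parts of characters. This principle goes back to Gowers \cite{Gow98}, and it underlies the inverse theorems for the Gowers norms (see \cite{GT08} and Lemma F.1 of \cite{GTZ12}). For his spherical Gowers inverse theorem \cite{SunC}, Sun \cite{SunB} proved a version in which the values of the map are polynomials and each quadruple is respected only modulo a module that depends on the quadruple. We begin with his definitions.

Let $p$ be a prime dividing $K$, let $G=\Z_K^d$, and let $\iota$ denote reduction modulo $p$ on $G$ and on $\Z^d$. Let $M$ be a non-degenerate quadratic form on $\F_p^d$ with symmetric matrix $A$, and put $\langle u,v\rangle=(uA)\cdot v$. We write $\HP$ for the group $\HP_{\Z/p^r,d}(s)$ of \cite{SunB}, which consists of the homogeneous polynomials of degree $s$ in $x_1,\dots,x_d$ with coefficients in $p^{-r}\Z$. A quadruple $(h_1,h_2,h_3,h_4)\in G^4$ is \emph{additive} if $h_1+h_2=h_3+h_4$.

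\begin{defn}[$M$-modules]
For $h_1,\dots,h_k\in G$, let
\[
\cZ(h_1,\dots,h_k)=\{n\in\F_p^d\colon \langle n,n\rangle=\langle\iota(h_1),n\rangle=\dots=\langle\iota(h_k),n\rangle=0\}.
\]
The \emph{$M$-module} $J^M_{h_1,\dots,h_k}$ is the set of real polynomials which take an integer value at every $n\in\Z^d$ with $\iota(n)\in\cZ(h_1,\dots,h_k)$. For $k=0$ it is denoted by $J^M$.
\end{defn}

\begin{defn}[Almost linear Freiman homomorphisms]
Let $H\subseteq G$. A map $T\colon H\to\HP$ is an \emph{almost linear Freiman homomorphism of complexity at most $m$} if each coefficient of $T(h)$ has the form $\sum_{i=1}^m\{\alpha_i\cdot h\}\beta_i$ with $\alpha_i\in\widehat G$ and $\beta_i\in p^{-r}\Z$ (both depending on the coefficient), and if $T(h_1)+T(h_2)-T(h_3)-T(h_4)$ has integer coefficients for every additive quadruple in $H^4$.
\end{defn}

We call an additive quadruple \emph{effective} if $\cZ(h_1,h_2,h_3)\neq\{0\}$. By the Chevalley--Warning theorem this is automatic when $d\geq6$. Our main result is the following.

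\begin{thm}[Linearization]\label{main}
Let $d,K,r,s\in\N_+$ and $0<\delta<1$, and let $p$ be any prime dividing $K$. Let $H\subseteq G$ with $|H|>\delta K^d$, and let $\xi_1,\dots,\xi_4\colon H\to\HP$. Suppose that $U\subseteq H^4$ is a set of more than $\delta|H|^3$ additive quadruples, each of which satisfies
\begin{equation}\label{hyp}
\xi_1(h_1)+\xi_2(h_2)-\xi_3(h_3)-\xi_4(h_4)\in J^M_{h_1,h_2,h_3}.
\end{equation}
If $d\in\{3,4,5\}$, suppose also that every quadruple in $U$ is effective. Put $\Delta=\log(10/\delta)$. Then there are a set $H'\subseteq H$ with
\[
|H'|\geq2^{-d}\exp(-C\Delta\log^3\Delta)K^d,
\]
a polynomial $g\in\HP$, and an almost linear Freiman homomorphism $T\colon H'\to\HP$ of complexity at most $d+C\Delta\log\Delta$ such that
\begin{equation}\label{concl}
\xi_1(h)-T(h)-g\in J^M_h\quad\text{for all }h\in H'.
\end{equation}
Here $C$ depends only on $d$ and $s$. If $d\geq6$ and $p\geq s(2/\delta)^{C_0}$, where $C_0$ is an absolute constant, then $C$ is absolute. If moreover $r=1$, then the factor $2^{-d}$ and the summand $d$ may be omitted.
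\end{thm}

Theorem 1.5 of \cite{SunB} gives \eqref{concl} when $d\geq(2s+16)(15s+453)$ and $p\gg_{\delta,d,r}1$, with $|H'|\gg_{\delta,d,r}K^d$ and complexity $O_{\delta,d}(1)$. We know of no later improvement of that theorem. Question 10.1 of \cite{SunB} asks for the optimal lower bound on $d$. Together with Theorem \ref{main}, the next result shows that the answer is $6$ for all $r$ and $s$.

\begin{thm}[Failure in dimensions $3$, $4$ and $5$]\label{sharp}
Let $d\in\{3,4,5\}$, $m,r,s\in\N_+$ and $\gamma>0$. Let $p$ be sufficiently large in terms of these parameters. For every multiple $K$ of $p$ and every $M$, there are $H$, $U$ and $\xi_1=\dots=\xi_4$ which satisfy the hypotheses of Theorem \ref{main} with $\delta=1/3$, apart from effectiveness, and for which \eqref{concl} fails whenever $|H'|\geq\gamma K^d$ and $T$ has complexity at most $m$.
\end{thm}

Sun's proof develops versions of the Balog--Szemer\'edi--Gowers and Pl\"unnecke--Ruzsa theorems for shifted modules. We show instead that one can choose a representative of each shifted module $\xi_i(h)+J^M_h$ so that the dependence of the modulus on the quadruple disappears.

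\begin{thm}[Lifting]\label{lift}
There is an absolute constant $C_0$ with the following property. Assume the hypotheses of Theorem \ref{main}, with $d\geq6$ and $p\geq s(2/\delta)^{C_0}$. Then there are maps $\eta_1,\dots,\eta_4\colon H\to\HP$ with $\eta_i(h)-\xi_i(h)\in J^M_h$ for all $i$ and $h$, such that
\[
\eta_1(h_1)+\eta_2(h_2)-\eta_3(h_3)-\eta_4(h_4)\in J^M
\]
for at least $(\delta/2)^{C_0}K^{3d}$ quadruples in $U$. The same holds for $d=5$, all quadruples in $U$ being effective, if $C_0$ is allowed to depend on $s$.
\end{thm}

Since $H'\subseteq H$, the density of $H'$ in Theorem \ref{main} can be at best polynomial in $\delta$. Our bound falls short of this by the factor $\log^3\Delta$ in the exponent. That factor arises only after Theorem \ref{lift}, from Raghavan's bound in the Freiman--Ruzsa theorem \cite{Rag25} and Seysen's lattice basis reduction \cite{Sey93}. The condition on $p$ under which $C$ is absolute has the correct order of growth in $s$; see Remark \ref{rem:s}.

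\subsection{Organization and notation}

In Section \ref{s:ideals} we replace $M$-modules by powers of ideals and outline the argument. Section \ref{s:exact} proves an exactness property for these ideals, which Section \ref{s:dense} extends to equations holding on dense sets. Theorems \ref{lift}, \ref{main} and \ref{sharp} are proved in Sections \ref{s:lift}, \ref{s:main} and \ref{s:sharp}. Section \ref{s:open} lists two questions, and Appendix \ref{s:app} states the results that we quote.

We use the following notation.
\begin{itemize}
\item $N=K^d$ is the order of $G$. The group $\widehat G$ consists of the homomorphisms $h\mapsto\alpha\cdot h$ from $G$ to $\R/\Z$, and $\{\cdot\}$ is the representative in $[0,1)$.
\item $R=\Z_{(p)}[x_1,\dots,x_d]$, where $\Z_{(p)}$ is the ring of rational numbers with denominator prime to $p$.
\item $Q$ and $L_h$ are fixed homogeneous integer polynomials reducing modulo $p$ to $\langle x,x\rangle$ and $\langle\iota(h),x\rangle$. Thus $L_{a+b}\equiv L_a+L_b \bmod p$.
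\item For $F\in R[w]$, we write $F'$ for $\partial F/\partial w$, and $F(L)$ for the result of substituting $L$ for $w$.
\end{itemize}

\section{From $M$-modules to powers of ideals}\label{s:ideals}

\begin{conv}
In Sections \ref{s:ideals}--\ref{s:lift} we assume $d\geq5$ and $p>30s$, and we put
\[
\e=30s/p\quad\text{if }d\geq6,\qquad \e=750s^3/p\quad\text{if }d=5.
\]
The constants $C$, which may change from line to line, and all implied constants are absolute if $d\geq6$ and may depend on $s$ if $d=5$. A \emph{form} is a homogeneous polynomial of degree at most $s$. Forms that are added or compared have the same degree, and forms of negative degree are zero. Ideals raised to a non-positive power are the unit ideal, so the statements about $r$-th powers in Sections \ref{s:exact} and \ref{s:dense} hold trivially for $r=0$.
\end{conv}

\subsection{Regular ideals}

We work with a ring $S$ and linear forms $\ell_a\in S$, $a\in G$, in two settings:
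\[
S=R,\quad\ell_a=L_a,\qquad\text{or}\qquad S=R[w],\quad\ell_a=w-L_a.
\]

\begin{defn}[Regular ideals and tuples]
An ideal $\fa=(p,\lambda_1,\dots,\lambda_j,Q)$ of $S$ is \emph{regular} if the $\lambda_i$ are linear forms which are linearly independent modulo $p$, and $Q\notin(p,\lambda_1,\dots,\lambda_j)$. Then $S/\fa\cong\F_p[z_0,\dots,z_m]/(q)$ for a nonzero quadratic form $q$, and we write $\dim\fa=m$.

For a tuple $\sigma=(a_1,\dots,a_k)$ in $G$, let $\fa_\sigma=\fa+(\ell_{a_1},\dots,\ell_{a_k})$ and $\fa_\sigma^r=(\fa_\sigma)^r$. We call $\sigma$ \emph{regular} (for $\fa$) if the two conditions above still hold when $\ell_{a_1},\dots,\ell_{a_k}$ are appended to the $\lambda_i$. A set $Z\subseteq G$ is \emph{$k$-generic} if every tuple of at most $k+2$ distinct elements of $Z$ is regular.
\end{defn}

The basic examples are $I=(p,Q)\subseteq R$ and $\hI=I[w]\subseteq R[w]$, of dimensions $d-1$ and $d$. Thus $I_{a,b}=(p,Q,L_a,L_b)$ and $\hI_{a,b}=(p,Q,w-L_a,w-L_b)$. Substituting $w=L_a$ shows that
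\begin{equation}\label{contract}
\hI^r_{a,b}\cap R=I^r_{a-b}.
\end{equation}
An element $t$ is regular for $I$ exactly when $\iota(t)\neq0$.

\begin{lem}\label{basic}
Let $\fa$ be a regular ideal of dimension $m$.
\begin{enumerate}[(i)]
\item At most $2p^{-m}N$ elements of $G$ are not regular. If $a$ is regular, then $\ell_a$ is not a zero divisor modulo $\fa$.
\item Let $\mu$ run over the monomials of degree $r-1$ in the given generators of $\fa$. If $\sum_\mu f_\mu\mu\in\fa^r$, then every $f_\mu$ lies in $\fa$.
\item If a form $F\in R[w]$ satisfies $F'\in\hI_a^{r-1}$, then $F\equiv F(L_a)\bmod\hI_a^r$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The element $a$ fails to be regular exactly when the image of $\ell_a$ in $\F_p[z_0,\dots,z_m]$ is zero or divides $q$. Otherwise this image is coprime to $q$, and so is not a zero divisor modulo $q$. The exceptional linear forms lie on at most two lines through the origin. The image of $\ell_a$ is uniformly distributed either over all $p^{m+1}$ linear forms or over an affine hyperplane missing the origin. This gives the bound.

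(ii) The generators form a regular sequence, so Lemma \ref{quasi} applies.

(iii) A polynomial $\sum_jF_j(w-L_a)^j$ with $F_j\in R$ lies in $\hI_a^r$ if and only if $F_j\in I^{r-j}$ for all $j$. The hypothesis therefore says that $jF_j\in I^{r-j}$ for $1\leq j\leq s$, and these $j$ are units.
\end{proof}

In particular, if $m\geq2$, then at most $\e N$ elements and at most $\e N^2$ pairs are not regular.

\begin{lem}[Extending generic sets]\label{generic}
Let $k\in\{0,1,2\}$. Let $\fa$ be a regular ideal, with $\dim\fa\geq2k+2$ if $d\geq6$ and $\dim\fa\geq k+2$ if $d=5$. If $Z$ is $k$-generic and $|Z|\leq s+4$, then for all but at most $\e N$ elements $a\in G$, we have $a\notin Z$ and $Z\cup\{a\}$ is $k$-generic.
\end{lem}

\begin{proof}
It suffices that $a$ be regular for $\fa_\rho$ for every $\rho\subseteq Z$ with $|\rho|\leq k+1$. With $m=\dim\fa$, the proportion of $a$ for which this fails is at most
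\[
\sum_{j=0}^{k+1}\frac{(5s)^j}{j!}\,2p^{j-m}\leq6(5s)^{k+1}p^{k+1-m}\leq\e.\qedhere
\]
\end{proof}

\subsection{A Nullstellensatz for $M$-modules}

If an integer polynomial $F$ lies in $I^r_{h_1,\dots,h_k}$, then clearly $p^{-r}F\in J^M_{h_1,\dots,h_k}$. The next lemma is a converse. For $d\geq6$ and $p\gg_{d,s}1$ it is contained in Proposition 7.7 of \cite{SunA}. We need it under the weaker assumption $p>30s$.

\begin{lem}\label{null}
Suppose that $\det(\langle\iota(h_i),\iota(h_j)\rangle)_{1\leq i,j\leq3}\neq0$ and $\cZ(h_1,h_2,h_3)\neq\{0\}$. If $f\in\HP\cap J^M_{h_1,h_2,h_3}$, then $p^rf\in I^r_{h_1,h_2,h_3}$.
\end{lem}

\begin{proof}
Write $\fa=I_{h_1,h_2,h_3}$ and $\cZ=\cZ(h_1,h_2,h_3)$. Let $V$ be the span of the $\iota(h_i)$. The restriction $q$ of $Q$ to $V^\perp$ is non-degenerate and has a nontrivial zero. So $q=z_1z_2-q_0(z)$ in suitable coordinates $z_1,z_2$ and $z=(z_3,\dots,z_{d-3})$.

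We first show that a form vanishing modulo $p$ on $\cZ\setminus\{0\}$ lies in $\fa$, that is, its restriction $P$ to $V^\perp$ is divisible by $q$. If $d=5$, then $q=z_1z_2$ and this is clear. If $d\geq6$, then $P(1,q_0(z),z)$ vanishes for all $z$ and has degree at most $2s<p$, so it is the zero polynomial. Hence $z_2-q_0(z)$ divides $P(1,z_2,z)$, and $q$ divides $z_1^jP$ for some $j$. Since $q_0\neq0$, it follows that $q$ divides $P$.

Now let $F=p^rf$, and suppose that $F\in\fa^j$ for some $0\leq j<r$. Write
\[
F=\sum_{|\beta|\leq\min\{j,s\}}F_\beta\,p^{j-|\beta|}Q^{\beta_0}L_{h_1}^{\beta_1}L_{h_2}^{\beta_2}L_{h_3}^{\beta_3}
\]
with forms $F_\beta$. Let $n\in\Z^d$ with $\iota(n)\in\cZ\setminus\{0\}$. Since $V\cap V^\perp=\{0\}$, the vectors $n,h_1,h_2,h_3$ are linearly independent modulo $p$. So as $y$ ranges over $\Z^d$, the vector $v=p^{-1}(Q,L_{h_1},L_{h_2},L_{h_3})(n+py)$ takes all values modulo $p$. We have
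\[
\sum_\beta F_\beta(n)v^\beta\equiv p^{-j}F(n+py)\equiv0\mod p.
\]
The left side has degree less than $p$ in $v$, so $p$ divides each $F_\beta(n)$. Thus $F_\beta\in\fa$, and $F\in\fa^{j+1}$. The lemma follows by induction on $j$.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{lift}}

By Lemma \ref{null}, hypothesis \eqref{hyp} is a congruence on a section of the quadric by three hyperplanes. We remove the hyperplanes one at a time.

\textbf{Steps 1 and 2.} We show that for $a,b$ in a dense set, $\xi_1(a)-\xi_1(b)$ is usually congruent modulo $I^r_{a,b}$ to a form $c(a,b)$ from a short list determined by $a-b$.

\textbf{Step 3.} The function $c$ satisfies a cocycle equation. Solving it gives new representatives $\phi(a)$ such that $\phi(a)-\phi(b)$ lies in a short list modulo $I^r_{a-b}$.

\textbf{Steps 4 and 5.} It follows that $\phi(a+t)-\phi(a)$ is often a polynomial in $L_a$. By differentiating this polynomial we find one $F\in R[w]$ such that $\phi(a)-F(L_a)$ respects many quadruples modulo $I^r$.

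\textbf{Step 6.} We transfer this structure to $\xi_2$, $\xi_3$ and $\xi_4$.

The idea of removing a hyperplane by letting it vary is Sun's intersection approach \cite[Section 3]{SunB}. Exact forms of the gluing and cocycle equations are solved in \cite[Section 4]{SunB} for $d\geq s+O(1)$, where polynomials in $L_a$ appear under the name of super polynomials. Those arguments use about $s$ linearly independent hyperplanes. We also use about $s$ hyperplanes, but we only need any four of them to be in general position. This is what separates $d$ from $s$.

\section{An exactness property for powers of regular ideals}\label{s:exact}

Let $Z\subseteq G$. For an alternating function $c\colon Z^k\to S$, put
\[
\partial c(z_0,\dots,z_k)=\sum_{i=0}^k(-1)^ic(z_0,\dots,z_{i-1},z_{i+1},\dots,z_k).
\]
Then $\partial c$ is alternating and $\partial\partial c=0$. A function on $Z^0$ is an element of $S$, and the only function on $Z^{-1}$ is $0$.

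\begin{prop}[Exactness]\label{exact}
Let $\fa$ be a regular ideal, $k\geq0$, and $Z$ a $k$-generic set with $|Z|\geq e+k+1$. Let $c$ be an alternating function on $Z^k$ whose values are forms of degree $e$, such that $\partial c(\tau)\in\fa^r_\tau$ for all $\tau\in Z^{k+1}$. Then there is an alternating function $b$ on $Z^{k-1}$, whose values are forms of degree $e$, such that
\[
c(\sigma)\equiv\partial b(\sigma)\mod\fa_\sigma^r\quad\text{for all }\sigma\in Z^k.
\]
\end{prop}

For $k=0$, this says that a form lying in every $\fa_z^r$ lies in $\fa^r$. For $k=1$, it says that if $f_z\equiv f_{z'}\bmod\fa^r_{z,z'}$ for all $z,z'\in Z$, then some form $F$ satisfies $f_z\equiv F\bmod\fa_z^r$ for all $z\in Z$.

\begin{proof}
First let $r=1$. We use induction on $e$, the case $e<0$ being trivial. Pick $z\in Z$ and let $b_0=c(z,\cdot)$, with $b_0=0$ if $k=0$. Then $c-\partial b_0=\partial c(z,\cdot)$. After subtracting $\partial b_0$, we may therefore assume that $c(\sigma)=0$ when $z\in\sigma$, and that $c(\sigma)\in\fa_{\sigma,z}$ for all $\sigma$. For tuples $\sigma$ in $Z\setminus\{z\}$, write $c(\sigma)\equiv\ell_zc_1(\sigma)\bmod\fa_\sigma$, where $c_1$ is alternating with values of degree $e-1$.

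If $\tau$ consists of $k+1$ distinct elements of $Z\setminus\{z\}$, then $\ell_z\partial c_1(\tau)\in\fa_\tau$ and $(\tau,z)$ is regular. So $\partial c_1(\tau)\in\fa_\tau$ by Lemma \ref{basic}(i). The induction hypothesis on $Z\setminus\{z\}$ gives $b_1$ with $c_1(\sigma)\equiv\partial b_1(\sigma)\bmod\fa_\sigma$. Extend $b_1$ by zero to tuples containing $z$, and take $b=\ell_zb_1$. This also works for $\sigma$ containing $z$, because then $\ell_z\in\fa_\sigma$.

Now let $r\geq2$. By induction on $r$, we may assume that $c(\sigma)\in\fa_\sigma^{r-1}$ for all $\sigma$. Let $\mu$ run over the formal monomials of degree $r-1$ in the generators of $\fa$ and the $\ell_z$, $z\in Z$. Let $\rho(\mu)$ be the set of $z$ for which $\ell_z$ occurs in $\mu$. We can write $c=\sum_\mu c_\mu\mu$, where $c_\mu$ is alternating, takes forms of a fixed degree at most $e$ as values, and vanishes on tuples which do not contain $\rho(\mu)$. Lemma \ref{basic}(ii) for $\fa_\tau$ gives $\partial c_\mu(\tau)\in\fa_\tau$ for all $\tau$.

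Fix $\mu$, order $\rho=\rho(\mu)$, and suppose that $j=|\rho|\leq k$; otherwise $c_\mu=0$ and we put $b_\mu=0$. The function $c_\mu(\cdot,\rho)$ on $(Z\setminus\rho)^{k-j}$ has coboundary $(\partial c_\mu)(\cdot,\rho)$, since the terms which omit an element of $\rho$ vanish. The set $Z\setminus\rho$ is $(k-j)$-generic for $\fa_\rho$ and has at least $e+(k-j)+1$ elements. So the case $r=1$ applies to $c_\mu(\cdot,\rho)$. Denote the resulting function by $b_\mu(\cdot,\rho)$, and extend it to an alternating function on $Z^{k-1}$ vanishing on tuples which do not contain $\rho$. Then $c_\mu(\sigma)-\partial b_\mu(\sigma)$ lies in $\fa_\sigma$ if $\sigma$ contains $\rho$, and is zero otherwise. Hence $b=\sum_\mu b_\mu\mu$ has the required property.
\end{proof}

\begin{coro}[Intersection property]\label{vanish}
Let $\fa$ be a regular ideal with $\dim\fa\geq2$. If a form lies in $\fa_a^r$ for more than $\e N$ elements $a\in G$, then it lies in $\fa^r$.
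\end{coro}

\begin{proof}
By Lemma \ref{generic}, these elements include a $0$-generic set of size $s+1$. Apply Proposition \ref{exact} with $k=0$.
\end{proof}

\section{Gluing and cocycle equations on dense sets}\label{s:dense}

Call a regular ideal $\fa$ \emph{admissible} if $\dim\fa\geq4$, or if $d=5$ and $\fa$ is $I_t$ or $\hI_{u,v}$ for a regular element $t$ or a regular pair $(u,v)$. So $I$, $\hI$, and such ideals $I_t$ and $\hI_{u,v}$ are admissible for every $d\geq5$. In this section $0<\gamma\leq1$, and each proposition assumes that $\e\leq(\gamma/2)^C$ for a sufficiently large $C$.

\begin{prop}[Gluing when most pairs agree]\label{glue}
Let $\fa$ be admissible, $Y\subseteq G$, $|Y|\geq\gamma N$ and $\gamma\leq\theta\leq1/10$. Let $f_a$, $a\in Y$, be forms such that $f_a\equiv f_b\bmod\fa^r_{a,b}$ for all but $\theta|Y|^2$ pairs $(a,b)\in Y^2$. Then there is a form $F$ such that $f_a\equiv F\bmod\fa_a^r$ for all but $4\theta|Y|$ elements $a\in Y$.
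\end{prop}

\begin{prop}[Gluing when some pairs agree]\label{agree}
Let $\fa$ be admissible and $E\subseteq G^2$. Let $f_a,g_b$ be forms such that $f_a\equiv g_b\bmod\fa^r_{a,b}$ for all $(a,b)\in E$. Say that a form $F$ \emph{explains} $(a,b)$ if $f_a\equiv F\bmod\fa_a^r$ and $g_b\equiv F\bmod\fa_b^r$.
\begin{enumerate}[(i)]
\item If $|E|\geq\gamma N^2$, then some form explains at least $(\gamma/2)^{O(1)}N^2$ pairs in $E$.
\item There is a list of at most $(2/\gamma)^{O(1)}$ forms which together explain all but $\gamma N^2$ pairs in $E$.
\end{enumerate}
\end{prop}

Part (ii) follows by applying Part (i) repeatedly to the unexplained pairs. To prove Part (i), it suffices to find a form $F$ and $(\gamma/2)^{O(1)}N$ elements $a$, each having at least $\gamma N/2$ neighbors in $E$, with $f_a\equiv F\bmod\fa_a^r$. Indeed, if $b$ is regular and adjacent to more than $\e N$ of these elements, then $g_b\equiv F\bmod\fa_b^r$ by Corollary \ref{vanish} for $\fa_b$. The remaining $b$ account for at most $2\e N^2$ pairs. The same reduction holds with the two sides exchanged.

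\subsection{Ideals of dimension at least four}

Here we follow the analysis of the plane versus plane test by Raz and Safra \cite{RS97}, whose main point is that agreement is almost transitive. Write $a\sim a'$ if $f_a\equiv f_{a'}\bmod\fa^r_{a,a'}$, and regard $\sim$ as a graph with loops. Corollary \ref{vanish} for $\fa_{a,a'}$ gives the following.
\begin{itemize}
\item[($*$)] If $(a,a')$ is regular and $a,a'$ have more than $\e N$ common neighbors, either for $\sim$ or in $E$, then $a\sim a'$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{glue} when $\dim\fa\geq4$]
Let $Y_1$ be the set of elements of $Y$ with at least $2|Y|/3$ neighbors. Then $|Y\setminus Y_1|\leq3\theta|Y|$, and by ($*$) every regular pair in $Y_1$ is adjacent. Lemma \ref{generic} gives a $1$-generic set $Z\subseteq Y_1$ of size $s+2$. Proposition \ref{exact} gives $F$ with $f_z\equiv F\bmod\fa_z^r$ for $z\in Z$. For all but $\e N$ elements $a\in Y_1$, we have $a\notin Z$ and $Z\cup\{a\}$ is $1$-generic. For these $a$, the form $f_a-F$ lies in $\fa^r_{a,z}$ for every $z\in Z$. It lies in $\fa_a^r$ by Proposition \ref{exact} with $k=0$.
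\end{proof}

\begin{proof}[Proof of Proposition \ref{agree} when $\dim\fa\geq4$]
Let $X$ be the set of regular $a$ with at least $\gamma N/2$ neighbors in $E$. At least $\gamma N^2/3$ pairs of $E$ begin in $X$. By the Cauchy--Schwarz inequality and ($*$), at least $\gamma^2N^2/10$ ordered pairs in $X$ satisfy $a\sim a'$. Deleting vertices of degree less than $\gamma^2N/20$ one at a time leaves a nonempty graph of minimum degree $D\geq\gamma^2N/20$. In this graph, let $Y$ be the neighborhood of a vertex $v$ of degree $D$.

By ($*$), a vertex $u\notin Y$ with $(v,u)$ regular has at most $\e N$ neighbors in $Y$. So at most $2\e N^2$ edges leave $Y$. All degrees are at least $|Y|$, so at least $|Y|^2-2\e N^2$ pairs in $Y^2$ are adjacent. Proposition \ref{glue} with $\theta=1/10$ gives $F$ with $f_a\equiv F\bmod\fa_a^r$ for at least $D/2$ elements of $X$, as required.
\end{proof}

\subsection{Ideals of dimension three}

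This subsection is needed only for $d=5$. The situation resembles the line test of Arora and Sudan \cite{AS03}, and Corollary \ref{vanish} no longer gives ($*$). Since constants may now depend on $s$, we can argue directly.

We have $S/\fa=\F_p[z_0,\dots,z_3]/(q)$ with $q$ of rank at least $3$, and $\ell_a$ is uniformly distributed over the linear forms in $z_0,\dots,z_3$. Call a regular pair $(a,a')$ \emph{transversal} if $q$ is non-degenerate on the plane $\ell_a=\ell_{a'}=0$. The Gram determinant of two vectors is a nonzero quartic polynomial, so all but $O(N^2/p)$ pairs are transversal. For a transversal pair, the equations $q=\ell_a=\ell_{a'}=0$ have two distinct solutions in $\mathbb{P}^3(\overline{\F}_p)$. We call them the \emph{nodes} of the pair, and fix a vector representing each.

\begin{proof}[Proof of Proposition \ref{agree} when $\dim\fa=3$]
At least $\gamma N/2$ elements $b$ have at least $\gamma N/2$ neighbors. On average, a tuple in $G^{s+3}$ has at least $(\gamma/2)^{s+4}N$ common neighbors among these $b$. By Lemma \ref{generic}, we can therefore find disjoint sets $Z$ and $Y$, with $|Z|=s+3$ and $|Y|\geq(\gamma/2)^{s+5}N$, such that $Z\times Y\subseteq E$, all pairs of distinct elements of $Z$ are transversal, and every $b\in Y$ has at least $\gamma N/2$ neighbors and makes $Z\cup\{b\}$ a $1$-generic set. Different pairs in $Z$ have no common node, since triples in $Z$ are regular.

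\textbf{Claim.} For any $r$ and any forms with $f_a\equiv g_b\bmod\fa^r_{a,b}$ on $Z\times Y$, there is a form $F$ such that $f_a\equiv F\bmod\fa_a^r$ for all $a\in Z$ and $g_b\equiv F\bmod\fa_b^r$ for all $b\in Y$.

The claim implies the proposition. The assertion about $g_b$ follows from the one about $f_a$, by Proposition \ref{exact} with $k=0$ for $\fa_b$.

Let $r=1$, and let $e$ be the degree of the $f_a$. Order $Z$. For a family $u=(u_a)_{a\in Z}$ of forms and a pair $\pi=\{a<a'\}$, let $u_\pi$ be the class of $u_a-u_{a'}$ modulo $\fa_{a,a'}$. For a node $P$ of $\pi$, put $u[P]=u_\pi(P)$.

Fix $\pi=\{a<a'\}$ and one of its nodes $P$, and consider families $u$ of degree $e-1$. If $u_{\pi'}=0$ for all $\pi'\neq\pi$, then $u_\pi=0$. To see this, use Proposition \ref{exact} on $Z\setminus\{a\}$ to find $F$ with $u_z\equiv F\bmod\fa_z$ for $z\neq a$. Then $u_a-F\in\fa_{a,z}$ for the $s+1$ elements $z\notin\pi$, so $u_a-F\in\fa_a$ by the case $k=0$.

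It follows that $u[P]$ is a sum of $\F_p$-linear functions of the $u_{\pi'}$, $\pi'\neq\pi$. Each such function is a combination of the evaluations at the two nodes of $\pi'$, because a binary form over $\overline{\F}_p$ which vanishes at both nodes is a multiple of $q$. So there are $c_{P'}\in\overline{\F}_p$ with $u[P]=\sum_{P'}c_{P'}u[P']$ for all $u$, where $P'$ runs over the nodes of the pairs other than $\pi$.

For $b\in Y$, write $f_a-g_b\equiv\ell_bu_a^{(b)}\bmod\fa_a$. The form $\ell_b$ vanishes at no node of a pair in $Z$. Taking $u=u^{(b)}$ gives
\[
\frac{f[P]}{\ell(P)}=\sum_{P'}c_{P'}\frac{f[P']}{\ell(P')}\qquad\text{for }\ell=\ell_b,\ b\in Y.
\]
After clearing denominators, this is a polynomial equation of degree less than $(s+3)^2$ in the coefficients of $\ell$. By Lemma \ref{sz} it holds identically. Choosing $\ell$ over $\overline{\F}_p$ to vanish at $P$ and at no $P'$, we obtain $f[P]=0$. Thus $f_\pi=0$ for all $\pi$, and Proposition \ref{exact} with $k=1$ gives $F$.

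Now let $r\geq2$. By induction, we may subtract a form and assume that $f_a\in\fa_a^{r-1}$ and $g_b\in\fa_b^{r-1}$. Expand $f_a=\sum_\mu f_{a,\mu}\mu$ and $g_b=\sum_\mu g_{b,\mu}\mu$ in monomials of degree $r-1$ in the generators of $\fa_a$ and of $\fa_b$. Apply Lemma \ref{basic}(ii) to $\fa_{a,b}$. If $\mu$ involves $\ell_a$, then $f_{a,\mu}\in\fa_{a,b}$ for all $b\in Y$, so $f_{a,\mu}\in\fa_a$ by Corollary \ref{vanish}. If $\mu$ involves only generators of $\fa$, then $f_{a,\mu}\equiv g_{b,\mu}\bmod\fa_{a,b}$, and the case $r=1$ gives $F_\mu$ with $f_{a,\mu}\equiv F_\mu\bmod\fa_a$. The sum of these $F_\mu\mu$ is the required form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{glue} when $\dim\fa=3$]
Apply Proposition \ref{agree}(ii), with $\gamma^3$ in place of $\gamma$, to the agreeing pairs in $Y^2$. We may assume that the forms $F$ in the list are distinct modulo $\fa^r$. Let $Y_F$ be the set of $a\in Y$ with $f_a\equiv F\bmod\fa_a^r$. Then $\sum_F|Y_F|^2\geq(1-2\theta)|Y|^2$. By Corollary \ref{vanish}, two of these sets share at most $\e N$ elements, so $\sum_F|Y_F|\leq(1+\theta)|Y|$. Hence some $Y_F$ has size at least $(1-3\theta)|Y|$.
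\end{proof}

\subsection{The cocycle equation}

The next proposition is a coboundary expansion statement; see \cite{FK22} for this notion with coefficients in a sheaf. Its proof begins with a self-correction in the manner of Blum, Luby and Rubinfeld \cite{BLR93}.

\begin{prop}\label{cocycle}
Let $Y\subseteq G$, $|Y|\geq\gamma N$ and $\theta\geq\gamma$. Let $c(a,b)\in R$, $(a,b)\in Y^2$, be forms such that
\begin{equation}\label{coc}
c(a,b)+c(b,z)\equiv c(a,z)\mod I^r_{a-b,b-z}
\end{equation}
for all but $\theta|Y|^3$ triples in $Y^3$. Then there are forms $\phi(a)\in R$ such that $c(a,b)\equiv\phi(a)-\phi(b)\bmod I^r_{a-b}$ for all but $O(\theta|Y|^2)$ pairs in $Y^2$.
\end{prop}

\begin{proof}
We may assume that $\theta$ is small. We work with the ideal $\hI$, noting that $I_{a-b,b-z}\subseteq\hI_{a,b,z}$. Call $a\in Y$ \emph{good} if \eqref{coc} fails for at most $|Y|^2/100$ pairs $(b,z)$. All but $100\theta|Y|$ elements are good.

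Let $(a,b)$ be a regular pair of good elements. For all but $|Y|^2/50$ pairs $(z,z')$, both $(a,z,z')$ and $(b,z,z')$ satisfy \eqref{coc}, and so
\[
c(a,z)-c(b,z)\equiv c(a,z')-c(b,z')\mod\hI^r_{a,b,z,z'}.
\]
Proposition \ref{glue} for $\hI_{a,b}$ gives a form $\hat c(a,b)\in R[w]$ such that
\begin{equation}\label{chat}
\hat c(a,b)\equiv c(a,z)-c(b,z)\mod\hI^r_{a,b,z}
\end{equation}
for at least $0.9|Y|$ elements $z\in Y$. We choose these forms so that $\hat c(b,a)=-\hat c(a,b)$. For a regular triple $(a,b,b')$ of good elements, we add three instances of \eqref{chat} and apply Corollary \ref{vanish} to $\hI_{a,b,b'}$, which has dimension $d-3\geq2$. This gives
\begin{equation}\label{chat2}
\hat c(a,b)+\hat c(b,b')\equiv\hat c(a,b')\mod\hI^r_{a,b,b'}.
\end{equation}
In the same way, $\hat c(a,b)\equiv c(a,b)\bmod\hI^r_{a,b}$ whenever \eqref{coc} holds for at least half of all $z\in Y$. This excludes at most $2\theta|Y|^2$ further pairs.

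By Lemma \ref{generic}, there is a $2$-generic set $Z$ of $s+3$ good elements. By \eqref{chat2} and Proposition \ref{exact} with $k=2$, there are forms $f_z$ with $\hat c(z,z')\equiv f_z-f_{z'}\bmod\hI^r_{z,z'}$ for distinct $z,z'\in Z$. Suppose that $a\notin Z$ is good and $Z\cup\{a\}$ is $2$-generic. By \eqref{chat2}, the forms $\hat c(a,z)+f_z$, $z\in Z$, agree in pairs modulo $\hI^r_{a,z,z'}$. The case $k=1$ for $\hI_a$ gives a form $f_a$ with
\[
f_a\equiv\hat c(a,z)+f_z\mod\hI^r_{a,z}\quad\text{for all }z\in Z.
\]
Put $f_a=0$ for the other $a\in Y\setminus Z$. If $a,b\notin Z$ are distinct good elements and $Z\cup\{a,b\}$ is $2$-generic, then $\hat c(a,b)-f_a+f_b$ lies in $\hI^r_{a,b,z}$ for all $z\in Z$. By the case $k=0$, it lies in $\hI^r_{a,b}$. By Lemma \ref{generic}, we conclude that
\begin{equation}\label{fab}
c(a,b)\equiv f_a-f_b\mod\hI^r_{a,b}
\end{equation}
for all but $O(\theta|Y|^2)$ pairs.

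It remains to remove $w$. Differentiating \eqref{fab} gives $f_a'\equiv f_b'\bmod\hI^{r-1}_{a,b}$. By Proposition \ref{glue}, one form is congruent to $f_a'$ modulo $\hI_a^{r-1}$ for all but $O(\theta|Y|)$ elements $a$. Since $p>s$, it has a homogeneous antiderivative in $R[w]$, which we subtract from every $f_a$. Now $\phi(a)=f_a(L_a)$ is congruent to $f_a$ modulo $\hI_a^r$ for these $a$, by Lemma \ref{basic}(iii). The proposition follows from \eqref{fab} and \eqref{contract}.
\end{proof}

\section{Proof of the lifting theorem}\label{s:lift}

In this section $x\lesssim y$ means $x\leq(2/\delta)^Cy$, and a subset of $G^k$ is \emph{large} if it has $\gtrsim N^k$ elements. A set of additive quadruples is large if it has $\gtrsim N^3$ elements. Only a bounded number of constants $C$ occur, and none depends on $C_0$. Taking $C_0$ large, we may thus assume that $\e$ is smaller than any power of $\delta/2$ that we need.

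\textbf{Step 0. Preparations.}
We have $|U|>\delta^4N^3$. By Lemma \ref{sz}, the determinant in Lemma \ref{null} vanishes for at most $6N^3/p$ additive quadruples, which we discard. We multiply the $\xi_i$ by $p^r$, keeping their names. By Lemma \ref{null},
\begin{equation}\label{hyp2}
\xi_1(h_1)+\xi_2(h_2)-\xi_3(h_3)-\xi_4(h_4)\in I^r_{h_1,h_2,h_3}
\end{equation}
on $U$. Discarding at most half of the remaining quadruples, we may also assume that every element of the set $H_1$ of first coordinates begins $\gtrsim N^2$ quadruples of $U$.

\textbf{Step 1. A congruence with two hyperplanes.}
Put $t=h_1-h_3$, $a=h_1$ and $b=h_4$. Then \eqref{hyp2} reads
\[
\xi_1(a)-\xi_3(a-t)\equiv\xi_4(b)-\xi_2(b-t)\mod I^r_{t,a,b}.
\]
For a large set of $t$ with $\iota(t)\neq0$, the set of pairs $(a,b)$ arising from $U$ is large. Apply Proposition \ref{agree}(i) to $I_t$ for each such $t$. We obtain forms $\psi(t)$ and a large set $B\subseteq H_1\times G$ such that
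\begin{equation}\label{three}
\xi_1(a)-\xi_3(z)\equiv\psi(a-z)\mod I^r_{a,z}\quad\text{for }(a,z)\in B.
\end{equation}

\textbf{Step 2. Short lists for the differences of $\xi_1$.}
Let $\theta$ be a sufficiently small constant. By Lemma \ref{drc}, there is a large set $X\subseteq H_1$ such that all but $\theta|X|^2$ pairs in $X^2$ have at least $\beta N$ common neighbors in $B$, where $\beta\gtrsim1$. For $t\in G$, let $E_t$ be the set of $(b,y)$ such that $b$ and $b+t$ lie in $X$ and have $b-y$ as a common neighbor. By \eqref{three},
\[
\xi_1(b+t)-\xi_1(b)\equiv\psi(y+t)-\psi(y)\mod I^r_{t,b,y}\quad\text{for }(b,y)\in E_t.
\]
If $\iota(t)\neq0$, apply Proposition \ref{agree}(ii) to $I_t$ and $E_t$ with $\gamma=\theta\beta|X|^2/N^2$. Let $\cL_t$ be the resulting list together with $0$. At most $\theta|X|^2/N$ elements $b$ lie in $\beta N$ or more unexplained pairs. If $\iota(t)=0$, let $\cL_t=\{0\}$. All lists have size at most some $D\lesssim1$. Summing over $t$, we can choose $c(a,b)\in\cL_{a-b}$ for $(a,b)\in X^2$ so that
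\begin{equation}\label{lists}
\xi_1(a)-\xi_1(b)\equiv c(a,b)\mod I^r_{a,b}
\end{equation}
for all but $3\theta|X|^2$ pairs.

\textbf{Step 3. A congruence with one hyperplane.}
Write $t=a-b$ and $u=b-z$. By \eqref{lists}, for all but $9\theta|X|^3$ triples $(a,b,z)\in X^3$ we have
\[
c(a,b)+c(b,z)-c(a,z)\in I^r_{t,u,z}.
\]
For a fixed regular pair $(t,u)$, the left side takes at most $D^3$ values. By Corollary \ref{vanish}, a value outside $I^r_{t,u}$ belongs to $I^r_{t,u,z}$ for at most $\e N$ elements $z$. So \eqref{coc} fails for at most $9\theta|X|^3+(D^3+1)\e N^3\leq10\theta|X|^3$ triples. Proposition \ref{cocycle} gives forms $\phi(a)$ with
\begin{equation}\label{phi}
\phi(a)-\phi(b)\equiv c(a,b)\mod I^r_{a-b}
\end{equation}
for all but $O(\theta|X|^2)$ pairs. By \eqref{lists} and \eqref{phi}, Proposition \ref{glue} for $I$ applies to $\xi_1-\phi$. After adding a fixed form to $\phi$, we obtain
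\begin{equation}\label{phixi}
\phi(a)\equiv\xi_1(a)\mod I_a^r
\end{equation}
for all but $O(\theta|X|)$ elements $a$. Let $X_1$ be the set of $a\in X$ which satisfy \eqref{phixi} and satisfy \eqref{phi} for at least $2|X|/3$ elements $b\in X$. As $\theta$ is small, $|X_1|\geq|X|/2$.

\textbf{Claim.} If $\iota(t)\neq0$, then the forms $\phi(b+t)-\phi(b)$ with $b,b+t\in X_1$ lie in $\lesssim1$ classes modulo $I_t^r$.

Consider the triples $(y,f_1,f_2)$ with $y\in G$, $f_1\in\cL_{y+t}$ and $f_2\in\cL_y$. There are at most $D^2N$ of them. For a class $F$, let $\Omega_F$ be the set of triples with $F\equiv f_1-f_2\bmod I^r_{t,y}$. If $F$ is the class of $\phi(b+t)-\phi(b)$, then $|\Omega_F|\geq|X|/3$: take $y=b-z$, where $(b+t,z)$ and $(b,z)$ both satisfy \eqref{phi}. By Corollary \ref{vanish}, the sets $\Omega_F$ of two distinct classes share at most $D^2\e N$ triples. So if $n$ of the classes occur, then $n|X|/3-n^2D^2\e N\leq D^2N$. This is false for $n=\lceil6D^2N/|X|\rceil$, and the claim follows.

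\textbf{Step 4. The differences of $\phi$ are polynomials in $L_a$.}
Classify the pairs $(a,b)\in X_1^2$ with $\iota(a)\neq\iota(b)$ by $b-a$ and by $\phi(b)-\phi(a)\bmod I^r_{b-a}$. There are $\lesssim N$ classes. By the Cauchy--Schwarz inequality, $(a,b)$ and $(a+t,b+t)$ are in the same class for a large set of triples $(a,b,t)$. For these triples,
\[
\phi(a+t)-\phi(a)\equiv\phi(b+t)-\phi(b)\mod\hI^r_{a,b}.
\]
We fix $t$ and apply Proposition \ref{agree}(i) to $\hI$. For a large set of $t$ with $\iota(t)\neq0$, this gives a form $P_t\in R[w]$ and a large set $Y_t\subseteq X_1\cap(X_1-t)$ such that
\begin{equation}\label{Pt}
\phi(a+t)-\phi(a)\equiv P_t\mod\hI_a^r\quad\text{for }a\in Y_t.
\end{equation}
By the claim, we may shrink $Y_t$ so that the left side is congruent to one form $\omega_t\in R$ modulo $I_t^r$. Then $P_t-\omega_t\in\fa_a^r$ for all $a\in Y_t$, where $\fa$ is the regular ideal $I_t[w]$. So $P_t-\omega_t\in I_t^r[w]$ by Corollary \ref{vanish}. Differentiating \eqref{Pt} gives $P_t'\in\hI_a^{r-1}$ for $a\in Y_t$, and the corollary applies again. Therefore
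\begin{equation}\label{Pder}
P_t'\in I_t^r[w]\cap I^{r-1}[w].
\end{equation}
The set $E$ of pairs $(a,a+t)$ with $a\in Y_t$ is large. Substituting $w=L_a$ in \eqref{Pt} gives
\begin{equation}\label{Pval}
\phi(b)-\phi(a)\equiv P_{b-a}(L_a)\mod I^r\quad\text{for }(a,b)\in E.
\end{equation}

\textbf{Step 5. Removing the last hyperplane.}
A form $F\in R[w]$ with $F'\in I^{r-1}[w]$ has the following two properties.
\begin{enumerate}[(a)]
\item $F(L_{a+b})\equiv F(L_a+L_b)\bmod I^r$ for all $a,b$. Indeed, the two arguments agree modulo $p$, and the coefficients of the positive powers of $w$ lie in $I^{r-1}$.
\item If $F(L_u)\in I^r$ for more than $\e N$ elements $u$, then $F\in I^r[w]$. This follows from Lemma \ref{basic}(iii) and Corollary \ref{vanish}.
\end{enumerate}

For $(a,b)\in E$, put $W_{a,b}=P_{b-a}(w+L_a)$. Call $(a,a_0,b,b_0)$ a \emph{rectangle} if $\{a,a_0\}\times\{b,b_0\}\subseteq E$. By the Cauchy--Schwarz inequality, there are $\gtrsim N^4$ rectangles. To a rectangle we attach
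\[
W=W_{a,b}-W_{a_0,b}+W_{a_0,b_0}-W_{a,b_0}.
\]
If its translate by $(u,u,u,u)$ is also a rectangle, then (a) and \eqref{Pval} give $W(L_u)\in I^r$, because the values of $\phi$ cancel. There are $N^3$ translation classes in $G^4$, so all but $\e N^4$ rectangles have more than $\e N$ such translates. For these rectangles, (b) gives $W\in I^r[w]$, and so $W'(0)\in I^r$.

Fix $(a_0,b_0)$ such that this holds for a large set $E_1\subseteq E$ of pairs $(a,b)$. Put $\mu(a)=W'_{a_0,b_0}(0)-W'_{a,b_0}(0)$ and $\nu(b)=W'_{a_0,b}(0)$. These are forms of degree $s-1$ in $I^{r-1}$, and
\begin{equation}\label{munu}
P'_{b-a}(L_a)\equiv\nu(b)-\mu(a)\mod I^r\quad\text{for }(a,b)\in E_1.
\end{equation}
By \eqref{Pder}, the left side lies in $I^r_{b-a}$. Hence $\mu(a)\equiv\nu(b)\bmod\hI^r_{a,b}$ on $E_1$. Proposition \ref{agree}(i) gives a form $\Theta\in R[w]$ and a large set $E_2\subseteq E_1$ on which $\mu(a)\equiv\Theta\bmod\hI_a^r$ and $\nu(b)\equiv\Theta\bmod\hI_b^r$. Since $\mu(a)\in I^{r-1}$, Corollary \ref{vanish} shows that $\Theta\in I^{r-1}[w]$. Let $F$ be the form with $F'=\Theta$ and $F(0)=0$, and define
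\[
\eta(a)=\phi(a)-F(L_a)\quad\text{for }a\in X_1.
\]
As $F(L_a)\in L_aI^{r-1}\subseteq I_a^r$, we still have $\eta(a)\equiv\xi_1(a)\bmod I_a^r$.

Discard at most $\e N^2$ pairs from $E_2$ so that each difference $t$ which occurs does so more than $\e N$ times. For such $t$, let $\Psi_t=P_t-F(w+L_t)+F$. Its derivative lies in $I^{r-1}[w]$. By \eqref{munu} and (a), we have $\Psi_t'(L_a)\in I^r$ whenever $(a,a+t)\in E_2$. So (b), applied to $\Psi_t'$, gives $\Psi_t'\in I^r[w]$. Since $p>s$, it follows that $\Psi_t\equiv\Psi_t(0)\bmod I^r[w]$. By \eqref{Pval} and (a),
\[
\eta(a+t)-\eta(a)\equiv\Psi_t(L_a)\equiv\Psi_t(0)\mod I^r\quad\text{for }(a,a+t)\in E_2.
\]
Thus the graph of $\eta$ in the abelian group $G\times R/I^r$ contains $\gtrsim N^3$ additive quadruples. By Lemma \ref{bsg}, there is a large set $X_2\subseteq X_1$ such that the graph $\Gamma$ of $\eta$ over $X_2$ satisfies $|3\Gamma-2\Gamma|\lesssim|\Gamma|$.

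\textbf{Step 6. The other three maps.}
Since $X_2\subseteq H_1$, a large set of quadruples in $U$ has $h_1\in X_2$. By averaging, there are $u_2,u_3,u_4\in G$ such that a large subset also has $h_i-u_i\in X_2$ for $i=2,3,4$. On this subset,
\[
\eta(h_1)+\eta(h_2-u_2)-\eta(h_3-u_3)-\eta(h_4-u_4)\bmod I^r
\]
gives a point of the fiber $\Phi$ of $2\Gamma-2\Gamma$ over $u_3+u_4-u_2$. As $\Gamma$ is a graph, $|\Phi||\Gamma|=|\Phi+\Gamma|\lesssim|\Gamma|$. So the displayed class is that of one form $\kappa$ on a large subset. Put $\tilde\eta_2(h)=\eta(h-u_2)-\kappa$ and $\tilde\eta_i(h)=\eta(h-u_i)$ for $i=3,4$, and let $\zeta_i=\xi_i-\tilde\eta_i$. By \eqref{hyp2},
\[
\zeta_2(h_2)\equiv\zeta_3(h_3)+\zeta_4(h_4)\mod I^r_{h_2,h_3,h_4}
\]
on this subset, which we view as a large set of triples $(h_2,h_3,h_4)$.

Apply Proposition \ref{agree}(i) to $I_{h_4}$, for each regular $h_4$ lying in $\gtrsim N^2$ triples. We obtain forms $F_{h_4}$ and a large subset of triples on which
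\[
\zeta_2(h_2)\equiv F_{h_4}\bmod I^r_{h_2,h_4},\qquad
\zeta_3(h_3)\equiv F_{h_4}-\zeta_4(h_4)\bmod I^r_{h_3,h_4}.
\]
Next apply it to $I$ and the first congruence, on the pairs $(h_2,h_4)$ lying in $\gtrsim N$ of these triples. Keep the triples whose pair is explained by the resulting form $g_2$. Do the same for the second congruence, obtaining $g_3$, and put $g_4=g_2-g_3$. We are left with a large set $U_1\subseteq U$ on which $\zeta_i(h_i)\equiv g_i\bmod I^r_{h_i}$ for $i=2,3,4$.

On the elements which occur as $i$-th coordinates in $U_1$, define $\eta_1=\eta$ and $\eta_i=\tilde\eta_i+g_i$ for $i\geq2$. Elsewhere let $\eta_i=\xi_i$. Then $\eta_i(h)\equiv\xi_i(h)\bmod I_h^r$ for all $h\in H$, and $\eta_1(h_1)+\eta_2(h_2)-\eta_3(h_3)-\eta_4(h_4)\in I^r$ on $U_1$. Finally, replace each $\eta_i(h)$ by an integer form congruent to it modulo $p^r$, and divide by $p^r$. This proves Theorem \ref{lift}.\qed

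\section{Proof of the main theorem}\label{s:main}

Let $\widetilde\cA$ be the finite group $\HP/(\HP\cap\Z[x_1,\dots,x_d])$. We first give a quantitative form of the classical linearization argument, arranged so that it needs no assumption on $p$.

\begin{prop}[Linearization for abelian groups]\label{abelian}
Let $\cA$ be a quotient of $\widetilde\cA$, $H\subseteq G$, $0<\gamma\leq1$ and $\Delta=\log(10/\gamma)$. Let $\eta_1,\dots,\eta_4\colon H\to\cA$ satisfy $\eta_1(h_1)+\eta_2(h_2)=\eta_3(h_3)+\eta_4(h_4)$ for at least $\gamma N^3$ additive quadruples. Then there are $H'\subseteq H$ with $|H'|\geq2^{-d}\exp(-O(\Delta\log^3\Delta))N$, a polynomial $g\in\HP$, and an almost linear Freiman homomorphism $T\colon H'\to\HP$ of complexity at most $d+O(\Delta\log\Delta)$, such that $\eta_1(h)$ is the image of $T(h)+g$ for all $h\in H'$. The implied constants are absolute. If $r=1$, the factor $2^{-d}$ and the summand $d$ may be omitted.
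\end{prop}

\begin{proof}
\textbf{Step 1. A convex progression.}
By two applications of the Cauchy--Schwarz inequality, the graph of $\eta_1$ in $G\times\cA$ contains at least $\gamma^4N^3$ additive quadruples. Apply Lemma \ref{bsg} and Theorem \ref{freiman}. For some $f=O(\Delta\log\Delta)$, we obtain a subset $\Gamma$ of the graph, with $|\Gamma|\geq e^{-f}N$, which lies in a translate $(h_0,a_0)+P$ of
\[
P=W+\varphi(\Z^m\cap B),\qquad 1\leq m\leq f,\quad|P|\leq e^fN.
\]
Here $W$ is a subgroup, $\varphi$ is a homomorphism and $B$ is a symmetric convex body. We identify $\cA$ with $\{0\}\times\cA$. As $\Gamma$ is a graph, every $Y\subseteq\cA$ satisfies
\begin{equation}\label{vertical}
|Y||\Gamma|=|Y+\Gamma|\leq|Y+P|.
\end{equation}
In particular $|W\cap\cA|\leq e^{2f}$. So there are $k\leq3f$ characters of $W$ whose common kernel $W_1$ meets $\cA$ trivially. The group $W/W_1$ is generated by $k$ elements. Adding lifts of them to the generators of the progression, and replacing $B$ by its product with a large cube, gives a new presentation of the same set $P$. So we may assume that $W\cap\cA=\{0\}$ and $m\leq4f$.

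Let $P_t=W+\varphi(\Z^m\cap tB)$. By a volume packing argument, $\Z^m\cap tB$ is covered by at most $(2t+1)^m$ translates of $\Z^m\cap B$. Hence \eqref{vertical} gives
\begin{equation}\label{vertical2}
|P_t\cap\cA|\leq|P_{t+1}|/|\Gamma|\leq(2t+3)^me^{2f}.
\end{equation}

\textbf{Step 2. The characters.}
Let $\Lambda=W\times\Z^m$, and define $(\pi,\lambda)\colon\Lambda\to G\times\cA$ by $(z,n)\mapsto z+\varphi(n)$. Let $\|(z,n)\|$ be the norm of $n$ with unit ball $B$. The kernel of $\pi$ has finite index and meets $W$ trivially, so it projects isomorphically onto a lattice of rank $m$. By Theorem \ref{seysen}, there are a basis $v_1,\dots,v_m$ of $\ker\pi$ and homomorphisms $\theta_i\colon\Lambda\to\R$ dual to it such that
\[
\sum_i|\theta_i(x)|\,\|v_i\|\leq\kappa\|x\|,\qquad\kappa=\exp(O(\log^22m)).
\]
Modulo $\Z$, each $\theta_i$ defines a character of $G_1=\pi(\Lambda)$, which we extend to some $\alpha_i\in\widehat G$. The map $(\pi,\theta_1,\dots,\theta_m)$ identifies $\Lambda$ with
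\begin{equation}\label{Lambda}
\{(h,u)\in G_1\times\R^m\colon u_i\equiv\alpha_i\cdot h\bmod\Z\text{ for all }i\}.
\end{equation}

Write each point of $\Gamma$ as $(h,\eta_1(h))=(h_0,a_0)+(\pi,\lambda)(x_h)$ with $\|x_h\|\leq1$. Let $y_h=\sum_in_iv_i$, where $n_i$ is an integer nearest to $\theta_i(x_h)$. Since $|n_i|\leq2|\theta_i(x_h)|$, we have $\|y_h\|\leq2\kappa$, and so $\lambda(y_h)\in P_{2\kappa}\cap\cA$. The number $\{\alpha_i\cdot h\}-\theta_i(x_h-y_h)$ lies in $[-1/2,3/2)$ and is congruent to $\alpha_i\cdot h_0$, so it takes at most two values. By \eqref{vertical2} and the pigeonhole principle, these $m$ numbers and $\lambda(y_h)$ are constant on a set $H'$ of size at least $\exp(-O(f\log^22f))N$. Writing $u(h)=(\{\alpha_i\cdot h\})_{i\leq m}$, we obtain
\begin{equation}\label{diff}
\eta_1(h)-\eta_1(h')=\lambda(h-h',u(h)-u(h'))\quad\text{for }h,h'\in H'.
\end{equation}

\textbf{Step 3. The formula for $T$.}
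We lift $\lambda$ to a homomorphism $\tilde\lambda\colon\Lambda\to\widetilde\cA$. If $r=1$, this is possible because $\widetilde\cA$ is a vector space over $\F_p$. If $r\geq2$, we first append the $d$ characters $h\mapsto h_i/K$ to the $\alpha_i$, increasing $m$ by $d$. We redefine $\Lambda$ by \eqref{Lambda} and let $\lambda$ ignore the new coordinates, so that \eqref{diff} still holds. Now $\Lambda$ is finitely generated and embeds in $\R^m$. So it is free, and the lift exists.

At the cost of a factor $2^m$ in $|H'|$, we may assume that each $\lfloor2\{\alpha_i\cdot h\}\rfloor$ is constant on $H'$. Then for every additive quadruple in $H'$,
\begin{equation}\label{ufrei}
u(h_1)+u(h_2)=u(h_3)+u(h_4),
\end{equation}
since the difference is an integer vector with entries of absolute value less than $1$.

Fix a monomial, and let $\lambda_0\colon\Lambda\to p^{-r}\Z/\Z$ be its coefficient in $\tilde\lambda$. Let $\beta_i\in p^{-r}\Z$ represent $\lambda_0(0,e_i)$, where $e_i$ is the $i$-th unit vector. The homomorphism $\lambda_0(h,u)-\beta\cdot u\bmod\Z$ vanishes on $\{0\}\times\Z^m$, so it equals $\chi\cdot h$ for some $\chi\in\widehat G$. Put $\chi_1=p^r\chi+\sum_i(p^r\beta_i)\alpha_i$, and let the coefficient of the monomial in $T(h)$ be
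\[
T_0(h)-p^{-r}\{\chi_1\cdot h\},\qquad\text{where }T_0(h)=\{\chi\cdot h\}+\sum_{i=1}^m\{\alpha_i\cdot h\}\beta_i.
\]
This number lies in $p^{-r}\Z$, because $p^rT_0(h)\equiv\chi_1\cdot h\bmod\Z$. For $h,h'\in H'$ we have $T_0(h)-T_0(h')\equiv\lambda_0(h-h',u(h)-u(h'))\bmod\Z$. Multiplying by $p^r$ shows that $\chi_1$ is constant on $H'$. Hence
\[
T(h)-T(h')=\tilde\lambda(h-h',u(h)-u(h'))\quad\text{in }\widetilde\cA.
\]
By \eqref{ufrei}, $T$ is an almost linear Freiman homomorphism of complexity at most $m+2$. By \eqref{diff}, $\eta_1-T$ is constant in $\cA$ on $H'$, and we let $g$ represent this constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_0\geq4$ be as in Theorem \ref{lift}; for $d\leq4$ we use its absolute value from the case $d\geq6$. Suppose first that $p\geq s(2/\delta)^{C_0}$.

If $d\geq5$, we apply Proposition \ref{abelian} to the maps given by Theorem \ref{lift}, with $\cA=\HP/(\HP\cap J^M)$. Since $J^M\subseteq J^M_h$, this gives \eqref{concl} with the stated bounds.

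If $d\in\{3,4\}$ and the determinant in Lemma \ref{null} is nonzero, then the orthogonal complement of the $\iota(h_i)$ is non-degenerate of dimension at most $1$, and the quadruple is not effective. So $\delta^4N^3<|U|\leq6N^3/p$ by Lemma \ref{sz}. This contradicts our assumption on $p$, so this case does not occur.

If $d\leq2$, discard the at most $2N/p$ elements $h\in H$ with $\langle\iota(h),\iota(h)\rangle=0$, and the at most $8N^3/p\leq\delta^4N^3/2$ quadruples involving them. For every remaining $h$ we have $\cZ(h)=\{0\}$. So the modules in \eqref{hyp} and \eqref{concl} all equal one module $J$, and Proposition \ref{abelian} applies with $\cA=\HP/(\HP\cap J)$.

Suppose now that $p<s(2/\delta)^{C_0}$, with $d$ arbitrary. The polynomial $F$ on the left of \eqref{hyp} takes integer values on $p\Z^d$. So $p^sF$ is integer valued, and $s!\,p^sF$ has integer coefficients. The number of possible images of $F$ in $\widetilde\cA$ is therefore at most
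\[
(s!\,p^s)^{\binom{d+s-1}{s}}\leq(2/\delta)^{O_{d,s}(1)}.
\]
Add the most frequent image to $\xi_4$, and apply Proposition \ref{abelian} with $\cA=\widetilde\cA$ and $\gamma=(\delta/2)^{O_{d,s}(1)}$.
\end{proof}

\section{Counterexamples}\label{s:sharp}

\begin{lem}\label{random}
Let $H\subseteq G$. For each $h\in H$, let $n_h\in\Z^d$ with $\iota(n_h)\in\cZ(h)$, and let $f_h$ be a homogeneous integer polynomial of degree $s$ with $p\nmid f_h(n_h)$. Suppose that
\begin{equation}\label{count}
(K^{d+1}p^r)^{(m+1)\binom{d+s-1}{s}}\,2^Np^{-\gamma N}<1.
\end{equation}
Then there are integers $c_h$ such that, for $\xi_1(h)=c_hf_h/p$, conclusion \eqref{concl} fails whenever $|H'|\geq\gamma N$ and $T$ has complexity at most $m$.
\end{lem}

\begin{proof}
Choose the $c_h$ independently and uniformly from $\{0,\dots,p-1\}$. Changing some $\beta_i$ by a multiple of $K$ changes $T(h)$ by an integer polynomial. So the first factor in \eqref{count} bounds the number of choices for $T+g$ modulo integer polynomials. There are at most $2^N$ choices for $H'$. Evaluating \eqref{concl} at $n_h$ leaves at most one value for $c_h$. So each choice satisfies \eqref{concl} with probability at most $p^{-\gamma N}$.
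\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Two vectors $u,v$ span a plane without nonzero isotropic vectors exactly when $\langle u,v\rangle^2-\langle u,u\rangle\langle v,v\rangle$ is a non-square. If $\langle u,u\rangle\neq0$, this is a quadratic form in $v$ of rank $d-1\geq2$, and it takes each nonzero value with probability $p^{-1}+O(p^{-2})$. So a uniformly random plane has no nonzero isotropic vector with probability $1/2+O(1/p)$.

Let $H=\{h\in G\colon\cZ(h)\neq\{0\}\}$, and let $U$ be the set of additive quadruples in $H^4$ which are not effective. If $d=3$, then $|H|=(1/2+O(1/p))N$. If $d\in\{4,5\}$, then $H=G$ by the Chevalley--Warning theorem. For $d\in\{3,4\}$, the set $H^4$ contains at least $|H|^4/N$ additive quadruples, and we saw in Section \ref{s:main} that at most $6N^3/p$ are effective. For $d=5$, the orthogonal complement of three random independent vectors is a uniformly random plane, so $|U|=(1/2+O(1/p))N^3$. In all cases $|H|>N/3$ and $|U|>|H|^3/3$.

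For $h\in H$, choose $n_h$ with $\iota(n_h)\in\cZ(h)\setminus\{0\}$, and let $f_h=x_j^s$ for a coordinate $x_j$ which is nonzero at $\iota(n_h)$. Since $N\geq K\geq p$, inequality \eqref{count} holds for large $p$. Let all $\xi_i$ be the map given by Lemma \ref{random}. Each $\xi_i(h)$ takes integer values on $p\Z^d$, so \eqref{hyp} holds on $U$.
\end{proof}

\begin{rem}[The dependence of $p$ on $s$]\label{rem:s}
Fix $d\geq6$, $m$ and $\gamma$, and take $K=p$, $r=1$, $s=d(p-1)$ and $H=G$. For each $h$, choose $n_h$ with $\iota(n_h)\in\cZ(h)\setminus\{0\}$, and coordinates $z_1,\dots,z_d$ on $\F_p^d$ in which $\iota(n_h)=(1,0,\dots,0)$. Let $f_h$ lift
\[
z_1^{p-1}\prod_{i=2}^d(z_1^{p-1}-z_i^{p-1}),
\]
which vanishes off the line through $\iota(n_h)$. Since $\binom{d+s-1}{s}=O_d(p^{d-1})$, inequality \eqref{count} holds for large $p$. Let all $\xi_i$ be the map given by Lemma \ref{random}. Then \eqref{hyp} holds unless some $\iota(n_{h_i})$ lies in $\cZ(h_1,h_2,h_3)$, which happens for at most $4N^3/p$ additive quadruples. So there are no bounds depending only on $d$ and $\delta$ in this range. In particular, in the condition $p\geq s(2/\delta)^{C_0}$ of Theorems \ref{main} and \ref{lift}, the factor $s$ cannot be replaced by $o(s)$.
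\end{rem}

\section{Open questions}\label{s:open}

Our reduction to Proposition \ref{abelian} loses only powers of $\delta$, so any improvement of that proposition carries over to Theorem \ref{main}.

\begin{ques}
For fixed $d$ and $s$, does Theorem \ref{main} hold with $|H'|\geq(\delta/2)^{O(1)}K^d$ and complexity $O(\Delta)$?
\end{ques}

For $d=5$, our proof of Proposition \ref{agree} uses the common neighbors of $s+3$ vertices, and so the exponents depend on $s$.

\begin{ques}
Does the case $d=5$ of Theorem \ref{lift} hold with an absolute constant $C_0$?
\end{ques}

\appendix
\section{Results quoted from the literature}\label{s:app}

\begin{lem}[Theorem 16.2 of \cite{Mat86}]\label{quasi}
Let $y_1,\dots,y_n$ be a regular sequence in a commutative ring, generating the ideal $\fa$. If $\sum_{|\beta|=j}f_\beta y^\beta\in\fa^{j+1}$, then all $f_\beta$ lie in $\fa$.
\end{lem}

\begin{lem}[Schwartz--Zippel]\label{sz}
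A nonzero polynomial of degree $k$ in $n$ variables over $\overline{\F}_p$ has at most $kp^{n-1}$ zeros in $\F_p^n$.
\end{lem}

\begin{lem}[Lemma 6.19 of \cite{TV06}]\label{drc}
Let $X_0,Z_0$ be finite sets, $B\subseteq X_0\times Z_0$ with $|B|\geq\beta|X_0||Z_0|$, and $0<\theta<1$. There is $X\subseteq X_0$ with $|X|\geq\beta|X_0|/2$ such that all but $\theta|X|^2$ pairs in $X^2$ have at least $\theta\beta^2|Z_0|/2$ common neighbors.
\end{lem}

\begin{lem}[Balog--Szemer\'edi--Gowers and Pl\"unnecke--Ruzsa; Sections 2.5 and 6.5 of \cite{TV06}]\label{bsg}
If a finite subset $X$ of an abelian group contains at least $\gamma|X|^3$ additive quadruples, then there is $\Gamma\subseteq X$ with $|\Gamma|\geq(\gamma/2)^{O(1)}|X|$ and $|\Gamma+\Gamma|\leq|3\Gamma-2\Gamma|\leq(2/\gamma)^{O(1)}|\Gamma|$.
\end{lem}

\begin{thm}[Theorem 1.4 of \cite{Rag25}]\label{freiman}
Let $\Gamma$ be a finite subset of an abelian group with $|\Gamma+\Gamma|\leq D|\Gamma|$. For some $f=O(\log(3D)\log\log(3D))$, the set $\Gamma$ is covered by at most $e^f$ translates of a set $W+\varphi(\Z^m\cap B)$ of size at most $e^f|\Gamma|$. Here $W$ is a subgroup, $m\leq f$, $\varphi$ is a homomorphism on $\Z^m$, and $B\subseteq\R^m$ is a centrally symmetric convex body.
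\end{thm}

Sanders \cite{San13} proved this earlier with $f=O(\log^{3+o(1)}2D)$. His bound would give Theorem \ref{main} with $\Delta^{3+o(1)}$ in place of $\Delta\log^3\Delta$ and $\Delta\log\Delta$.

\begin{thm}[Seysen \cite{Sey93}]\label{seysen}
Let $\|\cdot\|$ be a norm on $\R^m$. Every lattice of rank $m$ in $\R^m$ has a basis $v_1,\dots,v_m$ whose coordinate functions $\theta_i$ satisfy $\sum_i|\theta_i(x)|\,\|v_i\|\leq\exp(O(\log^22m))\|x\|$ for all $x\in\R^m$.
\end{thm}

Seysen treats the Euclidean norm. The general case follows from John's ellipsoid theorem, at the cost of a factor $\sqrt m$.

\end{document}
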